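\documentclass[preprint,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\state}[2]{\medbreak\noindent{\bf #1}\ {\it #2}\par\medbreak}
\newcommand{\ex}{{\rm e}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Extra degrees of freedom of massive fields with spin greater than two
in electromagnetic and gravitational backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fierz-Pauli problem of coupling a massive field to an external field
without changing its number of degrees of freedom
is shown to have no solution for spin greater than two.
The result covers every real local Lagrangian in four dimensions
whose free limit describes finitely many massive particles of positive norm,
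with arbitrary auxiliary fields, derivative order, and nonminimal couplings.
If one particle has spin greater than two,
extra degrees of freedom appear on generic weak Ricci-flat backgrounds.
If that particle is charged,
they also appear on generic weak vacuum electromagnetic backgrounds.
No causality or hyperbolicity is assumed, and the bound on the spin is sharp.
The proof derives a high energy bound on the second Born amplitude
from the degree of freedom count alone,
and then contradicts this bound by a sum rule with positive terms.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A covariant field of high spin has more components than its particle has states,
and this makes it hard to couple the field to anything.
Fierz and Pauli \cite{FP} observed that minimal electromagnetic coupling
of the wave equation and its subsidiary conditions
gives an inconsistent system,
and Buchdahl \cite{Buchdahl} found a similar obstruction for gravity.
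The remedy proposed by Fierz and Pauli is to derive all the equations
from a Lagrangian containing auxiliary fields.
Free Lagrangians of this kind exist for every spin $s$ \cite{SH}.
A coupling, however, can turn their constraints into evolution equations,
so that new degrees of freedom appear.

For $s\leq 2$ this can be avoided.
Minimal coupling works for $s\leq 3/2$.
For $s=2$ the count is preserved by Federbush's Lagrangian
in electromagnetic backgrounds \cite{Federbush,DW},
and by a covariant Fierz-Pauli Lagrangian in Einstein backgrounds \cite{BGKP}.
Deser and Waldron \cite{DW} pointed out that for $s\geq 5/2$
it was unknown whether any electromagnetic or gravitational coupling
preserves the count, apart from backgrounds of constant curvature.

Later constructions each give up part of the problem.
Some are limited to special backgrounds,
such as a constant electromagnetic field \cite{PRS,cure,CRS}.
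Others stop at a low order in the background \cite{Zinoviev}.
The chiral equations of Ochirov and Skvortsov \cite{OS}
have the correct count for all spins and all backgrounds,
but their Lagrangian is not real.
Parity and CPT invariance have been restored in that approach
through second order in the curvature \cite{FJOS}.
On the negative side,
there are bounds from perturbative unitarity, dispersion relations, and causality
\cite{cutoff,AHH,BRSS,AKT}.
These do not decide the counting question,
since Federbush's theory violates both causality and tree unitarity
and still has the correct count \cite{VZ,DW}.
The lack of a general classical obstruction is noted in Ref.~\cite{DS}.

In this paper the question is answered in the negative for every $s>2$.
The answer stays the same if the particle is accompanied by
any finite collection of other massive particles of positive norm.
The electromagnetic case is treated in Sec.~\ref{em}.
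Its main step shows that a correct count, by itself,
limits the growth of the second Born amplitude to the third power of the energy.
A sum rule then shows that this limit is exceeded when $s>2$.
Gravitational and Yang-Mills backgrounds are treated in Sec.~\ref{extension},
and the scope of the results is discussed in Sec.~\ref{discuss}.
The algebraic proof of the growth bound occupies the three appendices.

\section{Electromagnetic coupling}
\label{em}

\subsection{Formulation}
\label{formulation}

We work in four-dimensional Minkowski space with signature $(+,-,-,-)$.
Plane waves are written $\ex^{-ik\cdot x}$,
and operators with constant coefficients are identified with
polynomials in $k_\mu=i\partial_\mu$.
All the matter fields, including auxiliary ones,
are collected in a column $\phi$ with $r$ complex components,
which transforms in a representation $\rho$ of $SL(2,\mathbb C)$.
(Real and Majorana fields are complexified,
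and Stueckelberg fields are removed by the unitary gauge.)
The Lagrangian is $\phi^\dagger L\phi$, with field equation
\begin{equation}\label{fieldeq}
L\phi=0 .
\end{equation}
Here $L$ is a matrix differential operator of any finite order.
Its coefficients are functions of the potential $A_\mu$
and finitely many of its derivatives, analytic near zero.
They need to be defined only when $A_\mu$ satisfies the vacuum Maxwell equations.
We write $L_0(k)$ for the free operator and make two assumptions.

(i) {\it Reality and covariance.}
The operator $L$ is formally self-adjoint,
and the action is invariant under
the connected Poincar\'e group and gauge transformations.

(ii) {\it Massive spectrum without ghosts.}
The determinant of $L_0$ is not identically zero,
and there are distinct masses $m_a>0$ such that
\begin{equation}\label{Pi}
\Pi(k)L_0(k)^{-1}\ \hbox{is polynomial},\qquad
\Pi(k)=\prod_a(k^2-m_a^2) .
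\end{equation}
The residue $P_a(k)$, which is the value of $(k^2-m_a^2)L_0(k)^{-1}$
on the shell $k^2=m_a^2$,
is positive semidefinite for real future-directed $k$.

By (i), fields of different charges do not mix,
and neither do tensor and spinor fields.
We may therefore take $\phi$ to have a single charge $e$
and to satisfy $\rho(-1)=\sigma$, with $\sigma=\pm1$.

On the shell of mass $m_a$ we have $L_0P_a=0$.
Conversely, suppose $L_0(k)\chi=0$.
Letting $\tau\to0$ in $L_0(k+\tau w)^{-1}L_0(k+\tau w)\chi=\chi$ gives
\begin{equation}\label{ward}
P_a(k)\Big(w\cdot\frac{\partial L_0}{\partial k}\Big)\chi=2(k\cdot w)\chi
\end{equation}
whenever $k\cdot w\neq0$.
Hence the range of $P_a(k)$ is the kernel of $L_0(k)$.
At rest this kernel is a representation of $SU(2)$,
whose irreducible components are the {\it particles} of mass $m_a$.
If there is just one particle, as in Ref.~\cite{SH},
the positivity in (ii) follows from Schur's lemma after a choice of the sign of $L$.

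We will need complex momenta.
The complex Lorentz group is covered by pairs
$\Lambda=(g,\tilde g)$ of unimodular matrices, acting by
\begin{equation}
{\sf k}\mapsto g\,{\sf k}\,\tilde g^T,\qquad
{\sf k}=\begin{pmatrix}k^0+k^3&k^1-ik^2\\ k^1+ik^2&k^0-k^3\end{pmatrix} .
\end{equation}
The real transformations are those fixed by the conjugation
$\bar\Lambda=(\bar{\tilde g},\bar g)$.
The representation $\rho$ extends to a polynomial representation of the pairs,
and analytic continuation gives
\begin{equation}\label{covariance}
\rho(\bar\Lambda)^\dagger L_0(\Lambda k)\rho(\Lambda)=L_0(k) .
\end{equation}
At rest, write $P_a=\sum_\alpha\phi_\alpha\phi_\alpha^\dagger$
with $\phi_\alpha$ a basis of the kernel.
Normalized polarizations at other momenta are defined by a pure boost,
\begin{equation}\label{polarization}
\phi_\alpha(k)=\rho(b,b^T)\phi_\alpha,\qquad
b=\frac{{\sf k}+m_a}{\sqrt{2m_a(k^0+m_a)}} .
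\end{equation}
On the past shell we put $\phi_\alpha(-k)=\rho(-1,1)\phi_\alpha(k)$.
Then Eq.~\eqref{covariance} yields, for $k^0>0$,
\begin{equation}\label{residue}
P_a(k)=\sum_\alpha\phi_\alpha(k)\phi_\alpha(\bar k)^\dagger,\qquad
P_a(-k)=\sigma\sum_\alpha\phi_\alpha(-k)\phi_\alpha(-\bar k)^\dagger .
\end{equation}
In particular, $\sigma P_a$ is positive semidefinite on the real past shell.

Degrees of freedom are counted by Einstein's method \cite{Einstein,KLS},
which applies to equations of any order and with any constraint structure.
Let $h(N)$ be the number of independent Taylor coefficients, up to order $N$,
of the formal power series solutions of Eq.~\eqref{fieldeq} at a point.

This number depends on the background.
The Maxwell equations are involutive \cite{involutive},
so the Taylor coefficients of $A_\mu$ are determined by
a set of free real coefficients $y_1,y_2,\ldots$.
Small bounded values of the $y_i$ give convergent series
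by the Cartan-K\"ahler theorem.
The function $h$ is fixed by the ranks of countably many matrices
formed from the differentiated field equations,
and each of these matrices is analytic in finitely many $y_i$.
We call a background {\it generic} if all the ranks are maximal.
This excludes only a countable union of proper analytic sets,
and so there are generic real analytic backgrounds which are arbitrarily weak.

On a generic background $h(N)$ is a Hilbert polynomial for large $N$ \cite{Kolchin},
\begin{equation}\label{count}
h(N)=\nu N^3/6+O(N^2) .
\end{equation}
The integer $\nu$ is the number of arbitrary complex functions of three variables
in the general solution.
We denote the corresponding quantities for $A_\mu=0$ by $h_0(N)$ and $\nu_0$.
Each mass shell is a quadric, so $\nu_0=2\sum(2s+1)$, summed over the particles.
The Fierz-Pauli problem asks for a coupling with $\nu=\nu_0$.

\state{Theorem 1.}{
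Let $L$ satisfy {\rm(i)} and {\rm(ii)}, with $e\neq0$.
If one of the particles has spin $s>2$,
then $\nu>\nu_0$ on generic weak solutions of the vacuum Maxwell equations.}

The inequality $\nu\geq\nu_0$ always holds, as shown in App.~\ref{evolution}.
For the rest of this section we suppose $\nu=\nu_0$
and derive a contradiction.

\subsection{High energy bound}
\label{bound}

Let $m$ be the mass of a particle of spin $s$.
We introduce the null vectors
\begin{equation}\label{vectors}
q=(0,im,0,-m),\qquad q'=-\bar q=(0,im,0,m),\qquad \epsilon=(1,0,1,0)
\end{equation}
and the potential
\begin{equation}\label{test}
A_\mu=\epsilon_\mu(u+v),\qquad
u=\lambda\ex^{-iq\cdot x},\qquad v=\bar u=\bar\lambda\ex^{-iq'\cdot x} .
\end{equation}
Since $q^2=q\cdot\epsilon=0$,
this is a real static solution of the vacuum Maxwell equations.
Modulo $u^2$ and $v^2$, the operator has an expansion
\begin{equation}\label{expansion}
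L=L_0(k)+uL_u(k)+vL_v(k)+uvL_{uv}(k)
\end{equation}
with polynomial coefficients.

For real $z$ we consider the momentum
\begin{equation}\label{kz}
k=k(z)=(z,-im,0,z),\qquad k^2=m^2 .
\end{equation}
The final momentum $k+q+q'=\bar k$ lies on the same shell.
The two intermediate momenta $p_+=k+q$ and $p_-=k+q'$ are real,
\begin{equation}\label{ppm}
p_\pm=(z,0,0,z\mp m),\qquad p_\pm^2=\pm2mz-m^2 .
\end{equation}
The second Born matrix for this process is
\begin{equation}\label{born}
B(z)=L_{uv}(k)-L_v(p_+)L_0(p_+)^{-1}L_u(k)-L_u(p_-)L_0(p_-)^{-1}L_v(k) .
\end{equation}

\state{Proposition.}{
Let $L$ satisfy {\rm(i)} and {\rm(ii)}, with $\nu=\nu_0$ on generic backgrounds.
Then, for a suitable choice of the spatial axes,
all polarizations of mass $m$ satisfy
\begin{equation}\label{growth}
\phi_\alpha(k)^\dagger B(z)\phi_\beta(k)=O(z^3),\qquad z\to+\infty .
\end{equation}}

The proof has three steps.
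In App.~\ref{evolution} the count is used to show that the field equation implies
an evolution equation of Cauchy-Kovalevskaya type.
In App.~\ref{hamiltonian} reality and positivity are used to reduce this equation
to one for normalized modes,
with a Hamiltonian of order one in the spatial momentum.
That Hamiltonian may depend rationally on the background.
In App.~\ref{polynomial} it is made polynomial through second degree,
so that it can be evaluated on the special background \eqref{test}.
The price is that its quadratic part can have order two,
which corresponds to the power $z^3$ in Eq.~\eqref{growth}.

\subsection{Sum rule}
\label{sumrule}

We now choose a polarization for which the amplitude decays.
This is the mechanism of superconvergence relations \cite{super},
applied along a complex null line of momenta as in Ref.~\cite{BCFW}.

Define the transformations $\beta_z=(d_z,d_z)$ and $\gamma_z=(g_z,g_z)$ by
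\begin{equation}
d_z=\begin{pmatrix}z^{1/2}&0\\0&z^{-1/2}\end{pmatrix},\qquad
g_z=\begin{pmatrix}1&iz/m\\0&1\end{pmatrix} .
\end{equation}
They satisfy $\gamma_zk(0)=k(z)$ and $\gamma_z=\beta_z\gamma_1\beta_z^{-1}$.
The boosts $\beta_z$ lie in the stabilizer of $k(0)$,
which is conjugate to the complexified rotation group.
The kernel of $L_0(k(0))$ contains the spin $s$ representation of this group.
It therefore contains a vector $\chi_0\neq0$ with $\rho(\beta_z)\chi_0=z^s\chi_0$.
We put $\chi(z)=\rho(\gamma_z)\chi_0$.
This is a nowhere vanishing polynomial in $z$,
with values in the kernel of $L_0(k(z))$,
and for $z>0$ it satisfies
\begin{equation}\label{chi}
\chi(z)=z^{-s}\rho(\beta_z)\chi(1) .
\end{equation}
For the momentum \eqref{kz}, the matrix $b$ in Eq.~\eqref{polarization} is symmetric, and
\begin{equation}
b^{-1}d_z=\frac1{\sqrt{2m(z+m)}}
\begin{pmatrix}mz^{1/2}&imz^{-1/2}\\ imz^{1/2}&(2z+m)z^{-1/2}\end{pmatrix}
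\end{equation}
stays bounded as $z\to+\infty$.
Hence the components of $\chi(z)$ in the basis $\phi_\alpha(k)$ are $O(z^{-s})$,
and the Proposition gives
\begin{equation}\label{decay}
F(z)=\chi(z)^\dagger B(z)\chi(z)=O(z^{3-2s}) .
\end{equation}

Next we determine the poles of the rational function $F$.
Because $L$ is self-adjoint, $vL_v$ is the adjoint of $uL_u$.
For the momenta \eqref{ppm} this means
$L_v(p_+)=L_u(k)^\dagger$ and $L_u(p_-)=L_v(k)^\dagger$.
With $w_+=L_u(k)\chi$ and $w_-=L_v(k)\chi$, we obtain for real $z$
\begin{equation}
F=\chi^\dagger L_{uv}\chi
-w_+^\dagger L_0(p_+)^{-1}w_+-w_-^\dagger L_0(p_-)^{-1}w_- .
\end{equation}
We have $p_\pm^2-m_a^2=\pm2m(z\mp z_a)$, where $z_a=(m^2+m_a^2)/2m$ is positive.
Thus
\begin{equation}\label{poles}
F(z)=\hbox{polynomial}
-\frac1{2m}\sum_a\Big(\frac{R_a^+}{z-z_a}-\frac{\sigma R_a^-}{z+z_a}\Big)
\end{equation}
with
\begin{equation}
R_a^+=w_+^\dagger P_a(p_+)w_+\big|_{z=z_a},\qquad
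R_a^-=\sigma\, w_-^\dagger P_a(p_-)w_-\big|_{z=-z_a} .
\end{equation}
In these expressions $p_+$ is future-directed and $p_-$ is past-directed,
so $R_a^\pm\geq0$ by Eq.~\eqref{residue}.

Suppose now that $s>2$.
For half-integer spin we have $\sigma=-1$ and $F=O(z^{-2})$,
so the coefficient of $z^{-1}$ in the expansion of Eq.~\eqref{poles} vanishes.
For integer spin we have $\sigma=1$ and $F=O(z^{-3})$,
so the coefficient of $z^{-2}$ vanishes.
The resulting sum rules are, respectively,
\begin{equation}\label{rules}
\sum_a(R_a^++R_a^-)=0,\qquad \sum_az_a(R_a^++R_a^-)=0 .
\end{equation}
In either case every $R_a^\pm$ is zero.
We use the term with $m_a=m$,
for which $z_a=m$ and $p_+$ equals the rest momentum $p=(m,0,0,0)$.
Since $P_a(p)$ is positive semidefinite, $R_a^+=0$ implies
\begin{equation}\label{vertex}
P_a(p)L_u(p-q;q,\epsilon)\chi(m)=0 ,
\end{equation}
where we have displayed the polynomial dependence of $L_u$ on $q$ and $\epsilon$.

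It remains to show that a charged particle cannot satisfy Eq.~\eqref{vertex}.
The vertex $L_u$ obeys the covariance relation \eqref{covariance}
when $q$ and $\epsilon$ are transformed along with $k$.
Complex rotations about the $x^2$ axis fix $p$ and $\epsilon$,
while they multiply $q$ by an arbitrary number $\tau\neq0$.
So for each $\tau\neq0$ there is a unit vector $\chi_\tau$ with
\begin{equation}
L_0(p-\tau q)\chi_\tau=0,\qquad P_a(p)L_u(p-\tau q;\tau q,\epsilon)\chi_\tau=0 .
\end{equation}
Taking a convergent subsequence as $\tau\to0$,
we obtain a unit vector $\chi_*$ in the kernel of $L_0(p)$ such that
\begin{equation}\label{soft}
P_a(p)L_u(p;0,\epsilon)\chi_*=0 .
\end{equation}
A constant potential is pure gauge, and so for it $L=L_0(k-eA)$.
Therefore $L_u(k;0,\epsilon)=-e\,\epsilon\cdot\partial L_0/\partial k$.
By Eq.~\eqref{ward}, the left side of Eq.~\eqref{soft} equals $-2em\chi_*$,
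which is nonzero.
This contradiction proves Theorem~1.

\section{Extension to other backgrounds}
\label{extension}

For gravity we take the background variable to be a tetrad $\theta^I{}_\mu$
whose metric is Ricci-flat.
The components of $\phi$ refer to the tetrad,
and the volume factor is included in $L$.
The coefficients of $L$ are analytic functions of
$\theta^I{}_\mu-\delta^I_\mu$ and finitely many of its derivatives, near zero.
In assumption (i), the gauge transformations are now
coordinate changes and local Lorentz transformations.
Assumption (ii) is unchanged.
The vacuum Einstein equations are involutive \cite{involutive},
so the free Taylor coefficients $y_i$, the generic backgrounds, and the number $\nu$
are defined as before, with $y_i=0$ for the standard flat tetrad.

\state{Theorem 2.}{
Let $L$ satisfy {\rm(i)} and {\rm(ii)} for Ricci-flat backgrounds.
If one of the particles has spin $s>2$,
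then $\nu>\nu_0$ on generic weak solutions of the vacuum Einstein equations.}

To prove this, suppose $\nu=\nu_0$ and replace the potential \eqref{test} by
\begin{equation}\label{ppwave}
\theta^I{}_\mu=\delta^I_\mu+\epsilon^I\epsilon_\mu(u+v),\qquad
g_{\mu\nu}=\eta_{\mu\nu}+2(u+v)\epsilon_\mu\epsilon_\nu .
\end{equation}
The vector $\epsilon$ is null,
and $u+v$ is a harmonic function of the transverse coordinates $x^1,x^3$.
The metric is thus a pp-wave and is exactly Ricci-flat.
The appendices cover both kinds of background,
so $\nu\geq\nu_0$ and the Proposition remain valid.
The argument of Sec.~\ref{sumrule} then leads without change to Eq.~\eqref{soft}.

For the last step, let $u+v$ in Eq.~\eqref{ppwave} be replaced by a constant $c$.
The tetrad then comes from the flat one
by a linear coordinate change of unit determinant,
and hence $L=L_0(k-c\,\epsilon(\epsilon\cdot k))$.
It follows that
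\begin{equation}
L_u(k;0,\epsilon)=-(\epsilon\cdot k)\,\epsilon\cdot\frac{\partial L_0}{\partial k} .
\end{equation}
By Eq.~\eqref{ward}, the left side of Eq.~\eqref{soft} equals $-2m^2\chi_*\neq0$.
This proves Theorem~2.

Yang-Mills backgrounds with a compact connected gauge group
reduce to the electromagnetic case.
If a particle of spin $s>2$ lies in a nontrivial representation,
it has nonzero charge under some generator.
A Maxwell field multiplied by this generator solves the Yang-Mills equations.
Theorem~1 therefore gives arbitrarily weak Yang-Mills backgrounds
on which extra degrees of freedom appear.

\section{Discussion}
\label{discuss}

Together with the known theories for $s\leq2$ \cite{Federbush,DW,BGKP},
Theorems~1 and~2 settle the Fierz-Pauli problem in four dimensions.
A massive particle has a real local Lagrangian with the correct count
in weak electromagnetic backgrounds at nonzero charge,
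or in weak Ricci-flat backgrounds,
if and only if its spin is at most two.

Are reality and positivity both needed?
The chiral equations of Ref.~\cite{OS} preserve the count for every spin,
but are not self-adjoint.
The covariant Klein-Gordon equation for an unconstrained tensor field
is self-adjoint and preserves the count,
but has states of negative norm.
So neither assumption can be dropped.
The theorems also show that corrections to the chiral equations,
such as those of Ref.~\cite{FJOS},
cannot sum to a theory which is equivalent to a real Lagrangian of finite order
and still has only $2s+1$ states, when $s>2$.

What remains possible for higher spins?
The theorems say nothing about the energy at which the extra modes are excited.
They place no restriction on effective theories used below a cutoff,
such as those for hadrons or spinning black holes.
They also allow the count to be correct on special backgrounds,
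for instance constant fields.
Spectra with infinitely many particles, as in string theory,
and mixing with fluctuations of massless fields both lie outside assumption (ii).

Does the same bound hold on other spacetimes?
The proof relies on an expansion about four-dimensional Minkowski space.
It would be of interest to treat Einstein backgrounds
with a fixed nonzero cosmological constant,
as well as fields of mixed symmetry in higher dimensions.

\appendix

\section{Evolution equation implied by the count}
\label{evolution}

Throughout the appendices the background can be electromagnetic or gravitational.
Let $K$ be the field of formal series $\sum_{j\geq j_0}c_j$,
where $c_j$ is a complex rational function of finitely many $y_i$
that is homogeneous of degree $j$.
The series with $j_0=0$ form a complete discrete valuation ring $R$,
with prime element $\pi=y_1$ and residue field $K_0$.
Taylor expansion places the coefficients of $L$ in $R$, and $L\equiv L_0$ modulo $\pi$.
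Each $\partial_\mu y_i$ is a power series without constant term.
The $\partial_\mu$ therefore act on $K$ as commuting derivations
which never lower the degree.

A row $X$ of differential operators stands for the expression $X\phi$.
Such expressions, taken modulo the field equation, form the modules
\begin{equation}
M=R[\partial]^r/R[\partial]^rL,\qquad M_K=K[\partial]^r/K[\partial]^rL .
\end{equation}
Right multiplication by $L_0$ is injective on rows.
Reduction modulo $\pi$ shows that the same holds for $L$.
It also shows that $\pi X=YL$ forces $Y$ to be divisible by $\pi$.
Hence $M$ has no $\pi$-torsion and is contained in $M_K$.
The quotient $M_0=M/\pi M$ is the module of the free equation, with scalars $K_0$.

Let $F_N\subset M_K$ and $F^0_N\subset M_0$ be the vector spaces spanned by
the derivatives of $\phi$ of order at most $N$.
Taylor coefficients of formal solutions are linear functionals on such spaces,
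and generic ranks of analytic matrices equal their ranks over $K$.
Thus $\dim F_N=h(N)$ and $\dim F^0_N=h_0(N)$.
(Injectivity of $L$ accounts for the absence of an $N^4$ term in Eq.~\eqref{count}.)
We define
\begin{equation}
W_N=M\cap F_N,\qquad G_N=W_N/\pi W_N\subset M_0 .
\end{equation}
Then $F_N^0\subset G_N$ and $\partial_\mu G_N\subset G_{N+1}$.

A torsion-free module of finite rank over a complete discrete valuation ring
is the direct sum of a vector space over the fraction field
and a free module \cite{Kaplansky}.
For $W_N$ the vector space is $M'\cap F_N$, where $M'=\bigcap_j\pi^jM$,
and the free module has rank $\dim G_N$.
Therefore
\begin{equation}\label{dims}
h(N)=\dim(M'\cap F_N)+\dim G_N,\qquad \dim G_N\geq h_0(N) .
\end{equation}
This proves $\nu\geq\nu_0$.
From now on we assume $\nu=\nu_0$, so that for large $N$
\begin{equation}\label{small}
\dim(M'\cap F_N)\leq CN^2,\qquad \dim(G_N/F_N^0)\leq CN^2 .
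\end{equation}

We first show that $M'=0$.
Let the row $X$ represent an element of $M'$,
and let $I\subset K[\partial]$ be the left ideal annihilating this element.
Since $M'$ is a $K[\partial]$-submodule,
Eq.~\eqref{small} shows that the operators of order at most $N$
have dimension $O(N^2)$ modulo $I$.
Hence the principal symbols of the elements of $I$ have no common factor.
Now let $Z$ be an entry of $XL^{-1}$,
formed in the skew field of fractions of $K[\partial]$.
Principal symbols in this skew field are homogeneous rational functions of $k$,
and they are multiplicative.
Because $IZ\subset K[\partial]$, the principal symbol of $Z$ must be a polynomial.
We subtract a differential operator with this symbol and repeat.
The order decreases each time,
and a nonzero element of negative order cannot have a polynomial symbol.
Thus $Z\in K[\partial]$, and $X$ represents zero.
Consequently $M'=0$, and each $W_N$ is finitely generated over $R$.

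We next bound the orders of the elements of $G_N$.
By Eq.~\eqref{Pi}, the map $X\mapsto X\Pi L_0^{-1}$
embeds $M_0$ in $(K_0[\partial]/K_0[\partial]\Pi)^r$.
The latter module is free over the ring $K_0[\nabla]$ of spatial operators,
with a basis given by the powers $\partial_t^j$, $j<\deg\Pi$.
We define the order of an element of $M_0$
to be the total order of its image written in this basis.
For some constant $c$, all elements of $F_N^0$ have order at most $N+c$.
Suppose $X\in G_N$ has order $N+c+\delta$ with $\delta>0$.
The spatial derivatives $\nabla^\gamma X$ with $n-\delta<|\gamma|\leq n$
belong to $G_{N+n}$.
Every nontrivial linear combination of them has order greater than $N+n+c$,
so they are independent modulo $F^0_{N+n}$.
Their number is $\delta n^2/2+O(n)$.
Letting $n\to\infty$ and using Eq.~\eqref{small} gives $\delta\leq2C$.
Thus all elements of $G_N$ have order at most $N+c+2C$.

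Finally, let $\hbar$ be a central variable,
and consider the graded Noetherian ring $S=R[\hbar,\hbar\nabla]$.
By the bound just obtained, $\bigoplus_NG_N\hbar^N$ is contained in
a finitely generated $S$-module, and so it is finitely generated.
Lifts of its homogeneous generators generate $\bigoplus_NW_N\hbar^N$,
by Nakayama's lemma applied to each $W_N$.
Put $E=i\partial_t$.
The submodule generated by all the elements $\hbar^jE^j\phi^i$
is then generated by finitely many of them.
Hence for some $l$ there is an operator identity
\begin{equation}\label{CK}
T:=E^l-\sum_{j<l}T_jE^j=L'L ,
\end{equation}
where $L'$ is a matrix over $R[\partial]$
and $T_j$ is a matrix over $R[\nabla]$ of order at most $l-j$.

\section{Hamiltonian of order one}
\label{hamiltonian}

We use formal pseudodifferential operators in the spatial variables \cite{Bjork}.
Write the spatial momentum as $\bk=\kappa\bn$, with $\bn$ a unit vector,
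and let $\mathbb F$ be the field of complex rational functions of $\bn$ on the sphere.
Let $\cB$ be the ring of formal symbols
\begin{equation}\label{symbol}
f=\sum_{j\geq0}\ \sum_{d\leq d_j}\kappa^df_{jd}(y,\bn),\qquad d\in\tfrac12\mathbb Z ,
\end{equation}
where $f_{jd}$ is a rational function of finitely many $y_i$ over $\mathbb F$,
homogeneous of degree $j$.
The product and the adjoint are
\begin{equation}\label{product}
f\circ f'=\sum_\gamma\frac1{\gamma!}(\partial_{\bk}^\gamma f)\,(-i\nabla)^\gamma f',\qquad
f^*=\sum_\gamma\frac1{\gamma!}\partial_{\bk}^\gamma(-i\nabla)^\gamma\bar f ,
\end{equation}
and we omit the sign $\circ$ from now on.
We call $j$ the {\it degree} of a term and $d$ its {\it order}.
The bounds $d_j$ are allowed to grow with $j$.
Let $\cO$ be the subring of symbols whose terms all have order at most zero.
The ring $\cB$ contains $R[\nabla]$.
Both $\cB$ and $\cO$ are complete in powers of $\pi$.
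The quotient $\cB/\pi\cB$ is a skew field,
and every nonzero left ideal of $\cO/\pi\cO$ is generated by a power of $\kappa^{-1/2}$.

Consider the left module $\cM=\cB[E]^r/\cB[E]^rL$, where $Ef=fE+i\partial_tf$.
It is finitely generated over $\cB$ by Eq.~\eqref{CK},
and it has no $\pi$-torsion for the same reason as $M$.
To find a basis, let the index $\alpha$ now run over
the polarizations of all masses and both signs of the frequency.
The frequency of a mode is $\omega_\alpha=\pm(\kappa^2+m_a^2)^{1/2}$.
The quantities $\omega_\alpha$, $|\omega_\alpha|^{1/2}$,
and $\phi_\alpha(\omega_\alpha,\bk)$
all have expansions of the form \eqref{symbol}, independent of $y$.

Over the commutative field of symbols independent of $y$,
the module of the free equation is annihilated by $\Pi$,
which has simple roots as a polynomial in $E$.
This module is therefore the direct sum of the duals of the kernels of $L_0$ at those roots.
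So we can choose rows $\xi_\alpha(E,\bk)$, polynomial in $E$ and independent of $y$, with
\begin{equation}\label{modes}
\xi_\alpha(\omega_\beta,\bk)\,\phi_\beta(\omega_\beta,\bk)
=|2\omega_\beta|^{1/2}\delta_{\alpha\beta} .
\end{equation}
They form a basis of $\cM/\pi\cM$.
By Nakayama's lemma and the absence of $\pi$-torsion,
they form a basis of $\cM$ over $\cB$.
Writing $\xi$ for the column of the $\xi_\alpha$, we have in $\cM$
\begin{equation}\label{H}
E\xi=H\xi,\qquad H=H_0+H_1+H_2+\cdots,\qquad H_0={\rm diag}(\omega_\alpha) ,
\end{equation}
where numerical subscripts denote the degree.
The aim of this appendix is to find another basis $\hat\xi=U\xi$ with
\begin{equation}\label{Hhat}
U\equiv1\ \ {\rm mod}\ \pi,\qquad E\hat\xi=\hat H\hat\xi,\qquad
\hat H\ \hbox{of order at most one} .
\end{equation}

The tool is the equal-time bracket of the fields.
By Eq.~\eqref{CK}, $T^{-1}L'$ is a left inverse of $L$
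in the ring of Laurent series in $E^{-1}$ with coefficients in $R[\nabla]$.
Since $L=L^*$, it is a two-sided, self-adjoint inverse $L^{-1}$.
We define
\begin{equation}\label{form}
\pair XY=\hbox{coefficient of $E^{-1}$ in}\ XL^{-1}Y^* .
\end{equation}
This vanishes if $X$ or $Y$ is a left multiple of $L$,
so it is a form on $\cM$ with values in $\cB$.
It satisfies
\begin{equation}\label{rulesform}
\pair{fX}Y=f\pair XY,\quad \pair YX=\pair XY^*,\quad
\pair{EX}Y-\pair X{EY}=i\partial_t\pair XY .
\end{equation}
Modulo $\pi$, the bracket of two basis rows is
a sum of residues at the frequencies $\omega_\beta$.
Equations \eqref{residue} and \eqref{modes} give
\begin{equation}\label{gram}
\pair{\xi_\alpha}{\xi_\beta}\equiv\eta_\alpha\delta_{\alpha\beta}\ \ {\rm mod}\ \pi ,
\end{equation}
where $\eta_\alpha=1$ for positive frequency
and $\eta_\alpha=-\sigma$ for negative frequency.
In particular, every basis of $\cM$ has a dual basis.

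We call an $\cO$-submodule $V\subset\cM$ {\it stable} if $EV\subset\kappa V$.
Its dual is $V^\vee=\{X:\pair XV\subset\cO\}$.
Sums of stable submodules are stable,
as are their multiples by powers of $\kappa$.
By Eq.~\eqref{rulesform}, so are their duals.

To begin, let $V$ be generated by the elements $\kappa^{-j}E^j\phi^i$ with $j<l$.
By Eq.~\eqref{CK} it is stable and spans $\cM$ over $\cB$.
Thus $E^j\phi^i\in\kappa^jV$ for all $j$.
The brackets of the $E^j\phi^i$ are differential operators,
so $V\subset\kappa^cV^\vee$ for some $c$.
For the opposite inclusion, take a row $X$ representing an element of $V^\vee$ and write
\begin{equation}
XL^{-1}=X_++\sum_{j\geq0}f_jE^{-j-1}
\end{equation}
with $X_+$ polynomial in $E$.
The entries of the row $f_j$ are $\pair X{E^j\phi^i}$, which have order at most $j$.
In $\cM$ the row $X$ equals $X-X_+L=(\sum_jf_jE^{-j-1})L$.
This is a polynomial in $E$,
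to which only the $f_j$ with $j$ less than the order of $L$ contribute.
Its degree in $E$ and the orders of its coefficients are bounded independently of $X$.
Hence $V^\vee\subset\kappa^cV$ for some $c$.

After multiplying $V$ by a power of $\kappa$, we therefore have
\begin{equation}\label{sandwich}
V\subset V^\vee\subset\kappa^cV
\end{equation}
for some positive $c\in\frac12\mathbb Z$.
We now enlarge $V$ by a device familiar from integral quadratic forms \cite{OMeara}.
If $c\geq1$, put $V'=V+\kappa^{1/2-c}V^\vee$.
Since $\pair{V^\vee}{V^\vee}\subset\kappa^c\cO$, we have $\pair{V'}{V'}\subset\cO$.
Also $V'^\vee\subset V^\vee\subset\kappa^{c-1/2}V'$.
Thus $V'$ is stable and satisfies Eq.~\eqref{sandwich} with $c-\frac12$ in place of $c$.
Repeating this step, we reach $c=\frac12$.
Then $\Gamma=V^\vee$ is stable, spans $\cM$ over $\cB$, and satisfies
\begin{equation}\label{Gamma}
\Gamma^\vee\subset\Gamma,\qquad
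\pair\Gamma\Gamma\subset\kappa^{1/2}\cO,\qquad
\Gamma\cap\pi\cM=\pi\Gamma .
\end{equation}
The last property holds for any dual, because $\cO\cap\pi\cB=\pi\cO$.

Positivity enters at this point.
Let $X\in\Gamma$ reduce modulo $\pi$ to $\sum f_\alpha\xi_\alpha\neq0$,
and let $d$ be the highest order among the $f_\alpha$.
Let $\Sigma_\pm$ be the sum of the squared moduli
of the coefficients of $\kappa^d$ in the $f_\alpha$,
taken over the modes of positive or negative frequency.
By Eq.~\eqref{gram}, modulo $\pi$ and terms of lower order,
\begin{equation}
\pair XX=\kappa^{2d}(\Sigma_+-\sigma\Sigma_-),\qquad
\pair{EX}X=\kappa^{2d+1}(\Sigma_++\sigma\Sigma_-) .
\end{equation}
The left sides have orders at most $\frac12$ and $\frac32$.
If $d\geq\frac12$, it follows that $\Sigma_+=\Sigma_-=0$.
This is impossible,
since a nonzero rational function is nonzero at some real point $(y,\bn)$.
Hence $d\leq0$.

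Thus $\Gamma/\pi\Gamma$ is contained in the free $\cO/\pi\cO$-module
with basis $\xi_\alpha$.
It is therefore free, and it has full rank.
Lift a basis of it to elements $\hat\xi_\alpha$ of $\Gamma$.
These form a basis of $\cM$ over $\cB$.
By successive approximation in powers of $\pi$,
they also form a basis of $\Gamma$ over $\cO$.
The dual basis lies in $\Gamma^\vee\subset\Gamma$.
Write the basis and the dual basis as $U\xi$ and $\tilde U\xi$.
The degree zero parts $U_0$ and $\tilde U_0$ have order at most zero,
and $U_0\eta\tilde U_0^*\equiv1$ modulo $\pi$.
So $U_0$ is invertible over $\cO$,
and replacing $\hat\xi$ by $U_0^{-1}\hat\xi$ makes $U\equiv1$.
The stability of $\Gamma$ now gives Eq.~\eqref{Hhat}.

\section{Polynomial form of the Hamiltonian and the Born amplitude}
\label{polynomial}

We call a symbol {\it polynomial} if all its coefficients $f_{jd}$ are polynomials in $y$.
Let $D$ denote either of the derivations $\partial_t\pm\bn\cdot\nabla$ of $\mathbb F(y)$,
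where only the linear part of $\partial_\mu y_i$ is kept.
We begin with the following property of $D$.

\state{Lemma.}{
If $\zeta\in\mathbb F(y)$ and $D\zeta$ is a polynomial in $y$,
then $\zeta$ is a polynomial in $y$.
If $D\zeta=0$, then $\zeta$ is independent of $y$.}

To prove this, note that the linear forms in $y$ are
the linear differential expressions in the background,
modulo the linearized Maxwell or Einstein equations.
If such an expression vanishes on all pure gauge plane waves,
it is a combination of derivatives of the field strength or the linearized curvature.
Modulo the equations it then reduces to
the totally symmetric derivatives of the Maxwell or Weyl spinor
and their conjugates \cite{Penrose}.
The components of these spinors are linearly independent
as functions on the plane waves with complex null momentum.
So a linear form that vanishes on both families of waves is zero.
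On either family, with momentum $q$,
the derivation $D$ acts as multiplication by $-i(q^0\mp\bn\cdot{\bf q})$.
This function is transcendental over $\mathbb F$.
Hence the linear forms over $\mathbb F$ make up a torsion-free $\mathbb F[D]$-module.

The finitely many $y_i$ occurring in $\zeta$ therefore generate
a free $\mathbb F[D]$-module, with some basis $\ell_1,\ldots,\ell_n$.
The forms $D^j\ell_i$ can be used as independent variables.
Let $Q$ be a nonconstant polynomial in them,
and let $D^j\ell_i$ be the highest derivative of some $\ell_i$ that occurs in $Q$.
Then $DQ$ is linear in $D^{j+1}\ell_i$,
with the nonzero coefficient $\partial Q/\partial(D^j\ell_i)$.
Thus $Q$ does not divide $DQ$, and in particular $DQ\neq0$.
On the other hand, if $\zeta$ has denominator $Q$ in lowest terms
and $D\zeta$ is a polynomial, then $Q$ divides $DQ$.
Both statements of the Lemma follow.

For a matrix symbol $Z$ of degree $j\geq1$,
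let $\cD Z$ be the part of degree $j$ of $i\partial_tZ+ZH_0-H_0Z$.
This operation acts separately on each entry.
Suppose an entry of $Z$ has leading term $\kappa^d\zeta$.
By Eq.~\eqref{product}, the leading term of the same entry of $\cD Z$ is
\begin{equation}
\pm2\kappa^{d+1}\zeta\qquad\hbox{or}\qquad i\kappa^dD\zeta ,
\end{equation}
according to whether the two frequencies have opposite or equal signs.
By the Lemma this term is nonzero,
and it is polynomial only if $\zeta$ is polynomial.

Now suppose $Y+\cD Z$ has order at most $d$, with $Y$ polynomial.
As long as an entry of $\cD Z$ has order above $d$,
its leading term cancels a term of $Y$.
The leading term of that entry of $Z$ is then polynomial.
We remove it from $Z$ and add its image under $\cD$ to $Y$.
After finitely many steps we obtain
\begin{equation}\label{split}
Z=Z'+Z'',\qquad Z'\ \hbox{polynomial},\qquad
Z''\ \hbox{and}\ \cD Z''\ \hbox{of order at most}\ d .
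\end{equation}

We apply this to the Hamiltonian \eqref{H}.
Any row with polynomial coefficients is a polynomial combination of the $\xi_\alpha$
plus a polynomial left multiple of $L_0$.
Substituting $L_0=L-(L-L_0)$ and iterating, we obtain an identity of operators
\begin{equation}\label{identity}
E\xi=H\xi+JL\qquad\hbox{modulo terms of degree at least three} ,
\end{equation}
in which $H_1$, $H_2$, and $J$ are polynomial.
This property is preserved when $\xi$ is multiplied by
a polynomial matrix congruent to $1$ modulo $\pi$.

Comparing Eqs.~\eqref{H} and \eqref{Hhat} gives $i\partial_tU+UH=\hat HU$.
The part of degree one is
\begin{equation}
H_1+\cD U_1=\hat H_1 .
\end{equation}
We split $U_1$ as in Eq.~\eqref{split} with $d=1$,
and replace $\xi$ by $(1+U_1')\xi$.
In the new basis both $U_1$ and $H_1$ have order at most one.
The part of degree two is
\begin{equation}
H_2+\cD U_2=\hat H_2+
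\big[\hat H_1U_1-U_1H_1-i\partial_tU_1-U_1H_0+H_0U_1\big]_2 ,
\end{equation}
and its right side now has order at most two.
We split $U_2$ with $d=2$ and replace $\xi$ by $(1+U_2')\xi$,
which leaves $H_1$ unchanged.
We have then arrived at an identity \eqref{identity},
with $\xi$, $H$, $J$ polynomial through degree two, such that
\begin{equation}\label{orders}
{\rm order}(H_1)\leq1,\qquad {\rm order}(H_2)\leq2 .
\end{equation}
The degree zero part of $\xi$ still satisfies Eq.~\eqref{modes}.

Because the identity is polynomial,
we can substitute in it the background \eqref{test} or \eqref{ppwave},
treating $u$ and $v$ as independent and working modulo $u^2$ and $v^2$.
The terms of degree at least three drop out.
The remaining terms involve countably many rational functions of $\bn$.
We choose the $x^3$ axis in a direction where all of them are regular.
Each of the momenta $k,p_+,p_-,\bar k$ has
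$\kappa=z+O(1)$ and $\bn=(0,0,1)+O(1/z)$.
At these momenta a symbol of order $d$ evaluates to
a formal Laurent series in $z^{-1/2}$ of size $O(z^d)$.
Evaluation is compatible with the product \eqref{product} by Taylor's formula.
So the identity \eqref{identity} can be applied to
waves with these momenta and with polynomial dependence on $t$.

Fix a positive frequency polarization $\phi_\beta(k)$ of mass $m$.
From Eqs.~\eqref{expansion} and \eqref{born}, a solution of $L\phi=0$ is
\begin{align}
\phi=\ex^{-ik\cdot x}\Big(1
&-uL_0(p_+)^{-1}L_u(k)-vL_0(p_-)^{-1}L_v(k)\nonumber\\
&-uv\mathop{\rm Res}_{\tau=0}\frac{\ex^{-i\tau t}}{\tau}
L_0(\bar k+\tau w)^{-1}B(z)\Big)\phi_\beta(k) ,
\end{align}
where $w=(1,0,0,0)$.
The residue is linear in $t$,
and the coefficient of $t\,uv\,\ex^{-ik\cdot x}$ in $\phi$ is
$iP_a(\bar k)B(z)\phi_\beta(k)/2z$, with $m_a=m$.
Applying the rows $\xi$ to this solution gives a column
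\begin{equation}
\psi=\ex^{-ik\cdot x}\big(\psi_0+u\psi_u+v\psi_v+uv(\psi_{uv}+t\psi_*)\big)
\end{equation}
which satisfies $i\partial_t\psi=H\psi$.
By Eqs.~\eqref{residue} and \eqref{modes},
we have $\psi_0=O(z^{1/2})$,
and for the positive frequency modes $\alpha$ of mass $m$,
\begin{equation}\label{secular}
(\psi_*)_\alpha=i(2z)^{-1/2}\phi_\alpha(k)^\dagger B(z)\phi_\beta(k) .
\end{equation}

Write $H=H_0+uH_u+vH_v+uvH_{uv}$.
By Eq.~\eqref{orders}, $H_u$ and $H_v$ are $O(z)$, while $H_{uv}$ is $O(z^2)$.
The terms linear in $u$ and $v$ in the equation for $\psi$ are
\begin{equation}
(z-H_0(p_+))\psi_u=H_u(k)\psi_0,\qquad (z-H_0(p_-))\psi_v=H_v(k)\psi_0 .
\end{equation}
The diagonal entries of $z-H_0(p_\pm)$ are $\pm m+O(1/z)$ for positive frequency
and $2z+O(1)$ for negative frequency.
Hence $\psi_u$ and $\psi_v$ are $O(z^{3/2})$.
For the modes $\alpha$ in Eq.~\eqref{secular}, the frequency at $\bar k$ is exactly $z$.
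So $\psi_{uv}$ cancels from these components of the $uv$ term, leaving
\begin{equation}
i(\psi_*)_\alpha=\big(H_{uv}(k)\psi_0+H_v(p_+)\psi_u+H_u(p_-)\psi_v\big)_\alpha
=O(z^{5/2}) .
\end{equation}
With Eq.~\eqref{secular}, this gives Eq.~\eqref{growth} as a statement about formal series.
The amplitude is an algebraic function of $z$,
and the formal series is its convergent expansion at infinity.
This completes the proof of the Proposition.

\end{document}
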